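\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lem]{Definition}
\newtheorem{remark}[lem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\Hs}{\mathcal{H}^1}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}

\title{The error exponent of minimum-weight decoding for the toric code}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the $L\times L$ toric code, $L$ even, under independent bit flips and minimum-weight perfect matching, or equivalently the planar $\pm J$ Ising model at zero temperature. We prove that, at every error rate, the complementary gap divided by $L$ converges to a deterministic tension. Throughout the phase in which this tension is positive, we show that the logical failure probability is $\exp(-\alpha L+o(L))$ for some $\alpha>0$, and that the lower tail of the gap has a convex rate function at all nonnegative levels. The error rate is not assumed to be small, and no correlation inequality is used.
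\end{abstract}

\maketitle

\section{Introduction}

We consider the toric code on the $L\times L$ torus, with each qubit flipped independently with probability $p$ and the errors corrected by minimum-weight perfect matching. Below the threshold, the probability $P_L$ of a logical failure is expected to obey
\begin{equation}\label{law}
P_L=\exp\big(-\alpha L+o(L)\big),\qquad \alpha=\alpha(p)>0.
\end{equation}
This law is the basis for extrapolating from small codes to large ones. It has been tested by simulation~\cite{BV,WB,BBKM}, and $\alpha$ serves as a figure of merit for decoders (see, for example,~\cite{Ait}). The rigorous theory, which begins with Dennis, Kitaev, Landahl and Preskill~\cite{DKLP} (see also Fowler~\cite{F}), bounds $P_L$ by counting self-avoiding loops. Such bounds apply only well below the numerical threshold $p\approx0.103$ of~\cite{WHP}, and they do not identify an exponent. We know of no published proof of~\eqref{law} at any fixed $p$.

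Failure is decided by the sign of the \emph{complementary gap} $\Delta_L$, the difference in weight between the best wrong correction and the best right one~\cite{BPRS}. This is also the domain wall energy of the $\pm J$ Ising model at zero temperature. Chen, Xu, Sommers, Huse, Thompson and Gopalakrishnan~\cite{Chen} have predicted that gaps of this kind obey a large deviation principle with a convex rate function, and have given numerical evidence for matching decoders; see also~\cite{Eng}.

In this paper we show that $\Delta_L/L$ converges, for every $p$, to a deterministic tension $\tau(p)$. We then prove~\eqref{law}, together with the predicted rate function at nonnegative levels, in the whole ordered phase $\{\tau>0\}$. Our results are for even $L$. Their limits are discussed in Remark~\ref{limits}.

The difficulty is frustration. With nonnegative couplings, a planar domain wall is a geodesic in first-passage percolation, and both its tension and its lower tail are given by subadditivity (Kesten~\cite{K}; see Wouts~\cite{W} for dilute ferromagnets). With couplings of both signs, $\Delta_L$ is the difference of two minima of order $L^2$. It is monotone neither in the couplings nor in the domain. Moreover, joining two cheap walls need not produce a small gap, because the right correction can exploit their cheap portions too. The analysis of the ground state in~\cite{BCPS} requires the negative couplings to be rare.

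Our argument has two parts. We first show that a gap of order $L$ forces the ground state to be locally determined. The gap produces a nonconstant Lipschitz potential, of the kind which appears in Seb\H{o}'s theory of distances in graphs with negative edges~\cite{Se}. Near a point where its scaling limit is differentiable, many disjoint boxes are rigid at once. By independence, a box of some size is then rigid with probability close to one, and this starts a coarse graining. To align the spins of different boxes we use an approximate form of the triviality of cocycles over a two-dimensional full shift (Schmidt~\cite{Sch}).

We then condition on a small gap and cut the resulting wall into nearly straight blocks. This uses the blow-up method of Fonseca and M\"uller~\cite{FM} and a covering argument familiar from the Wulff construction~\cite{C}. Independent copies of the blocks are assembled into a wall on any larger torus. Basu, Ganguly and Sly~\cite{BGS} used a dilation of this general kind for the upper tail in first-passage percolation. Here the blocks may have negative weight, and they must be arranged so that no closed loop can profit from them.

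\subsection*{Outline of the paper}
Section~\ref{MR} contains the model and the main results, and Section~\ref{Pre} the coarse graining. The tension is constructed in Section~\ref{Ten}. We extract the blocks in Section~\ref{Cut} and assemble them in Section~\ref{Build}.

\subsection*{Notation and conventions}
We write $|x|$ for the maximum norm, $Q_n(x)$ for the lattice box $x+[-n,n]^2$, and $Q_n:=Q_n(0)$. Sets of edges or of vertices are added modulo $2$, and $\partial D$ is the set of vertices of odd degree in the edge set $D$. A \emph{cycle} is an edge set with empty boundary. It is \emph{trivial} if it is null-homologous modulo $2$. \emph{Paths} and \emph{loops} are self-avoiding. Spins live on faces, and the \emph{contour} of a spin configuration is the set of edges separating opposite spins. A \emph{chain} $Z$ is a finite formal sum of segments, and $\nu(Z)$ is the sum of their lengths in a norm $\nu$. Constants $C,c>0$ depend only on $p$ and on the norm in use, while $c_\ep$ and $K$ may also depend on $\ep$.

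\section{The model and the statement of the main results}\label{MR}

\subsection{The model}
Fix $p\in(0,1)$. Let $L$ be even and let $E$ contain each edge of $(\Z/L\Z)^2$ independently with probability $p$. A \emph{minimum-weight decoder} sees $\partial E$ and returns a smallest set $E'$ with $\partial E'=\partial E$, breaking ties by any rule. It fails if the cycle $E+E'$ is nontrivial, and $P_L$ is the probability of this event.

Set $w_e:=-1$ for $e\in E$ and $w_e:=1$ otherwise, and let $w(X):=\sum_{e\in X}w_e=|E+X|-|E|$. The gap is
\[
\Delta_L:=\min\{w(X): X\text{ a nontrivial cycle}\}-\min\{w(X):X\text{ a trivial cycle}\},
\]
so that
\begin{equation}\label{sandwich}
\Prob[\Delta_L<0]\le P_L\le\Prob[\Delta_L\le0].
\end{equation}

\subsection{The main results}
All limits in $L$ are taken along even integers.

\begin{thm}[Existence of the tension]\label{T1}
For every $p\in(0,1)$ there exists $\tau=\tau(p)\ge0$ such that $\Delta_L/L\to\tau$ in probability. The set $\{p:\tau(p)>0\}$ is open. If $\tau>0$, then for every $\ep>0$ and all large $L$,
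\[
\Prob\big[\,|\Delta_L-\tau L|>\ep L\,\big]\le e^{-c_\ep L}.
\]
\end{thm}

\begin{thm}[Existence of the error exponent]\label{T2}
Assume $\tau(p)>0$. For every $a\ge0$, the limits
\[
I(a):=\lim_{L\to\infty}-\frac1L\log\Prob[\Delta_L\le aL]=\lim_{L\to\infty}-\frac1L\log\Prob[\Delta_L<aL]
\]
exist and are equal. The function $I$ is finite and convex, and is positive exactly on $[0,\tau)$. In particular, every minimum-weight decoder satisfies~\eqref{law} with $\alpha=I(0)\in(0,\infty)$.
\end{thm}

\begin{remark}\label{limits}
Counting loops as in~\cite{DKLP} shows that $\tau>0$ for small $p$, and $\tau$ is expected to remain positive up to the threshold. When $\tau=0$ we prove that the gap is sublinear, but not that $P_L=e^{-o(L)}$. We do not treat levels $a<0$. The restriction to even $L$ accommodates staggered order, which does occur for $p$ near $1$.
\end{remark}

\section{Preliminaries}\label{Pre}

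\subsection{Rigid boxes}
For an edge set $X$, let $w^X(D):=w(X+D)-w(X)$. This is a sum of $\pm1$ over the edges of $D$, and
\begin{equation}\label{swap}
w^X(D)=-w^{X'}(D)\quad\text{if }D\subseteq X+X'.
\end{equation}
Every edge set is a disjoint union of loops and of paths which pair its boundary vertices. For a finite subgraph $R$, let $m_R(S)$ be the least weight of an edge set of $R$ with boundary $S$. Then
\begin{equation}\label{lip}
|m_R(S+\partial G)-m_R(S)|\le|G|\quad\text{for every edge set $G$ of $R$}.
\end{equation}

To break ties in the proofs, we attach an independent uniform label $U_e\in[0,1]$ to each edge and call $\omega=(w_e,U_e)$ the environment. The \emph{optimal} member of a family of edge sets minimizes $w$ and, subject to this, the sum of the labels. It is almost surely unique.

\begin{definition}
Let $\nu$ be a seminorm and $t\ge0$. An edge set $X$ of $Q=Q_n(z)$ is a \emph{$(\nu,t)$-witness} if $\partial X$ lies on the perimeter of $Q$, $X$ is optimal among the edge sets of $Q$ with this boundary, and
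\[
w^X(\gamma)\ge\nu(y-x)-t\quad\text{for every path $\gamma$ in $Q$, with endpoints $x,y$.}
\]
It is \emph{sharp} if, in addition, any $x,y\in Q_{n/10}(z)$ are joined by a path $\gamma$ in $Q$ with $w^X(\gamma)\le\nu(y-x)+t$.
\end{definition}

Since loops have nonnegative $w^X$-weight, the least weight of a path from $x$ to $y$ is $m_Q(\partial X+x+y)-m_Q(\partial X)$. The restriction of a witness to a smaller box is a witness.

\begin{lem}\label{agree}
Let $X$ be a $(\nu,t)$-witness in $Q$ and $X'$ a $(\nu',t)$-witness in $Q'$, where $\nu+\nu'\ge c_0|\cdot|$. Then $X$ and $X'$ agree on the edges of $Q\cap Q'$ at distance more than $2t/c_0$ from both perimeters.
\end{lem}
\begin{proof}
By~\eqref{swap}, the endpoints of a path in $(X+X')\cap Q\cap Q'$ are within $2t/c_0$ of each other. The component of such an edge in this set therefore avoids the perimeters, and so is a cycle. Adding it improves either $X$ or $X'$, which is impossible.
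\end{proof}

\subsection{A local spin field}
In the rest of this section $\nu$ is a norm invariant under the symmetries of the square, so that $\nu(e_1)|v|\le\nu(v)\le2\nu(e_1)|v|$, and constants depend only on $\nu$. We take $\ep,\delta>0$ small and $\ell\ge1/\ep$, and assume
\begin{equation}\label{hyp}
\Prob\big[Q_{1000\ell}\text{ has a $(\nu,\ep\ell)$-witness}\big]\ge1-\delta.
\end{equation}
In the \emph{sharp case} we require all witnesses in boxes of radius $1000\ell$, here and below, to be sharp.

\begin{lem}\label{field}
There is a spin configuration $\sigma(x)=\chi(x)f_x(\omega)$, where $\chi:\Z^2\to\{\pm1\}$ is a character and $f_x$ is a fixed function of the environment within distance $4\ell$ of $x$, such that every vertex $z$ is good with probability at least $1-C\delta$. Here $z$ is \emph{good} if $Q_{1000\ell}(z)$ has a $(\nu,\ep\ell)$-witness which equals the contour of $\sigma$ in $Q_{50\ell}(z)$.
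\end{lem}
\begin{proof}
Write $\approx$ for equality outside an event of probability $C\delta$. Suppose a sign is $\approx$ a function of each of two subfamilies of a family of independent variables. Then it is $\approx$ a function of their intersection, because the two functions are conditionally independent given the intersection. We call this principle $(*)$.

\emph{Step 1.} Let $X^\ell$ consist of those edges $e$ which belong to a $(\nu,\ep\ell)$-witness in the box of radius $\ell$ around the lower left endpoint of $e$. To a dual path assign the sign $(-1)^k$, where $k$ is the number of times it crosses $X^\ell$. If $Q_{1000\ell}$ has a witness, then this equals $X^\ell$ in $Q_{900\ell}$, by Lemma~\ref{agree}, and there the sign depends only on the endpoints. Let $s(x,y)$ be the sign of the dual path from $x$ to $y$ which runs first horizontally and then vertically.

Let $\omega_x$ be the environment within $2\ell$ of $x$, and $V:=\{v\in\Z^2:10\ell\le|v|\le30\ell\}$. For $v\in V$ there are two dual paths from $0$ to $v$ in $Q_{50\ell}$ whose signs depend on no common variables other than $\omega_0$ and $\omega_v$. By $(*)$,
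\[
s(0,v)\approx F_v(\omega_0,\omega_v)
\]
for some function $F_v$ with values $\pm1$.

\emph{Step 2.} Let $a,a',b,b'$ be independent copies of $\omega_0$. If $u,v,v-u\in V$, then $F_u(a,b)F_{v-u}(b,b')\approx F_v(a,b')$, and hence
\[
F_u(a,b)F_u(a',b)\approx F_v(a,b')F_v(a',b').
\]
For one such pair $u,v$, freeze $b$ at a suitable value and put $\eta:=F_u(\cdot,b)$. Any two elements of $V$ are linked by a bounded number of such pairs. Thus $F_v(a,b)F_v(a',b)\approx\eta(a)\eta(a')$ for every $v\in V$. By $(*)$, the sign $F_v(a,b)\eta(a)\eta(b)$ is $\approx$ a function of $b$. Since $F_v(a,b)\approx F_{-v}(b,a)$, it is also $\approx$ a function of $a$, and so it is $\approx$ a constant. Composing boundedly many steps in $V$ gives signs $\chi(v)$ such that
\begin{equation}\label{twopt}
s(0,v)\approx\chi(v)\eta(\omega_0)\eta(\omega_v)\quad\text{for each }|v|\le100\ell.
\end{equation}
As $\delta$ is small, $\chi(v+e_i)=\chi(v)\chi(e_i)$, so $\chi$ extends to a character.

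\emph{Step 3.} Let $\sigma(x)$ be the sign of $\sum_{|y-x|\le\ell}s(x,y)\chi(y)\eta(\omega_y)$. By Markov's inequality, with probability at least $1-C\delta$ the box $Q_{1000\ell}$ has a witness and~\eqref{twopt} fails for fewer than $\ell^2$ values of $v$. Then $\sigma(x)=\eta(\omega_0)s(0,x)$ for all $|x|\le60\ell$, so the origin is good. A translation changes $\sigma$ only by a global sign, and the same bound holds at every vertex.
\end{proof}

Since $\chi$ has period $2$, the field $\sigma$ is also defined on every large even torus.

\subsection{Coarse graining}
Divide the plane, or the torus, by a grid into closed rectangular \emph{cells} with sides between $\ell$ and $2\ell$. A cell is \emph{bad} if its lower left corner is not good. It is \emph{dirty} if it is within $50\ell$ of a bad cell, and \emph{clean} otherwise. Each cell is dirty with probability at most $C\delta$, and this event depends on the environment within $1100\ell$ of it.

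Define $\sigma^\circ$ by replacing $\sigma$, in each bad cell, by spins which minimize the weight of the contour in the interior of that cell. Let $X^\circ$ be the contour of $\sigma^\circ$ and $w^\circ:=w^{X^\circ}$. Then $X^\circ$ is a trivial cycle, and it agrees with a witness within $40\ell$ of any clean cell.

An edge set is \emph{reduced} if it contains no loop of diameter less than $2\ell$ which meets a clean cell. Arguing as in Lemma~\ref{agree}, we see that $X+X^\circ$ is reduced whenever $X$ cannot be improved by adding a small loop.

\begin{lem}\label{lower}
Let $D$ be a finite edge set such that all but at most two points of $\partial D$ lie on grid lines. Let $b$ be the number of cells meeting $D$ which are dirty or meet $\partial D$. There is a chain $Z$, with the same boundary as $D$ and homologous to it, such that
\[
w^\circ(D)\ge(1-C\ep)\nu(Z)-C\ell b.
\]
If $D$ is reduced, then it meets at most $C(\nu(Z)/\ell+b)$ cells.
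\end{lem}
\begin{proof}
Call the $b$ cells special. The part of $D$ in a special cell can be completed to a cycle in that cell by adding $C\ell$ edges. The interior part of this cycle has weight at least $0$ if the cell is bad, by the choice of $\sigma^\circ$, and at least $-C\ell$ otherwise, by the optimality of the witness. So each special cell contributes at least $-C\ell$.

Decompose the rest of $D$ into loops, and paths ending on perimeters of special cells. Loops of diameter less than $2\ell$ have nonnegative weight. Assign each path of diameter less than $2\ell$ to a special cell containing one of its ends. The paths assigned to one cell lie in a single witness. Their union can be completed to a cycle with $C\ell$ edges on nearby grid lines, so their total weight is at least $-C\ell$.

Cut each remaining path or loop into arcs, stopping each arc when it first reaches distance $\ell$ from its starting point. An arc has weight at least the $\nu$-length of its chord, less $\ep\ell$. All chords but the last have length $\ell$, and there is at least one of these. Hence the weight is at least $1-C\ep$ times the $\nu$-length of the chords.

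Let $Z$ consist of the chords and the $C\ell b$ completing edges. All replacements were local, so $Z$ is homologous to $D$. If $D$ is reduced, then it lies within $2\ell$ of the chords and the special cells, which gives the last claim.
\end{proof}

\begin{lem}\label{upper}
In the sharp case, let $x,y$ be vertices and let $b$ be the number of dirty cells meeting $[x,y]$. There is an edge set $B$ within distance $5\ell$ of $[x,y]$ with $\partial B=x+y$ and
\[
w^\circ(B)\le(1+C\ep)\nu(y-x)+C\ell(b+1).
\]
\end{lem}
\begin{proof}
Remove the parts of the segment within $10\ell$ of these cells. Along each remaining piece choose successive vertices $x_i$ with $\ell/2\le|x_{i+1}-x_i|\le\ell$. Join $x_i$ to $x_{i+1}$ by a path $\gamma_i$ of weight at most $\nu(x_{i+1}-x_i)+\ep\ell$ in the local witness. The lower bound for its subpaths confines $\gamma_i$ to $Q_{3\ell}(x_i)$.

Append the $\gamma_i$ in turn: follow the path built so far until it first meets $\gamma_i$, and then follow $\gamma_i$. This discards two paths within $20\ell$ of $x_i$, each of weight at least $-\ep\ell$. Finally, bridge the removed parts with $C\ell(b+1)$ edges.
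\end{proof}

There are at most $C^m$ connected families of $m$ cells containing a given cell. A union bound therefore gives the following, provided $\delta$ is small in terms of $\ep'>0$. For large $n$, outside an event of probability $e^{-n/\ell}$,
\begin{equation}\label{animal}
\text{each connected family of $m$ cells meeting $Q_n$ has at most $\ep'(m+n/\ell)$ dirty cells.}
\end{equation}

\begin{prop}[A finite-size criterion]\label{crit}
For every small $\ep$ there is $\delta>0$ with the following property. If~\eqref{hyp} holds for some $\ell\ge1/\ep$, then, for all large $n$, the box $Q_n$ has a $(\nu,C\ep n)$-witness with probability at least $1-e^{-n/\ell}$. In the sharp case this witness is sharp.
\end{prop}
\begin{proof}
Assume~\eqref{animal} with $\ep'=\ep$. Restrict $X^\circ$ to $Q_n$, and let $X$ be optimal among the edge sets of $Q_n$ with the same boundary. Apply Lemma~\ref{lower} to a path $\gamma$ in $Q_n$ from $x$ to $y$. Its last assertion and~\eqref{animal} give $\ell b\le C\ep(\nu(Z)+n)$, and so
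\[
w^\circ(\gamma)\ge\nu(y-x)-C\ep n.
\]
If $\partial X'=\partial X+x+y$, then $X'+X^\circ$ contains such a path, and by~\eqref{swap},
\[
w(X')=w(X'+\gamma)+w^\circ(\gamma)\ge w(X)+\nu(y-x)-C\ep n.
\]
Thus $X$ is a witness.

In the sharp case, let $x,y\in Q_{n/10}$ and take $B$ from Lemma~\ref{upper}, so that $w^\circ(B)\le\nu(y-x)+C\ep n$. Let $D$ be the union of the components of $X+X^\circ$ which meet $B$. It is a reduced cycle. Its cells and those near $[x,y]$ form a connected family, so as before $w^\circ(D)\ge-C\ep n$. Hence $w^X(D+B)=w^\circ(B)-w^\circ(D)\le\nu(y-x)+C\ep n$.
\end{proof}

\subsection{Relative entropy}
For a law $\QQ$ of the environment, let $\Ent(\QQ)$ be its entropy relative to $\Prob$, and let $\QQ_F$ be its marginal on an edge set $F$. If $f$ depends only on the environment in $F$, then
\begin{equation}\label{ent}
\E_\QQ f\le\Ent(\QQ_F)+\log\E e^f.
\end{equation}
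The chain rule, applied in any order of the edges, and convexity give numbers $\theta_e\ge0$ with
\begin{equation}\label{chain}
\sum_e\theta_e=\Ent(\QQ)\qquad\text{and}\qquad\Ent(\QQ_F)\le\sum_{e\in F}\theta_e\quad\text{for every }F.
\end{equation}

\section{Constructing the tension}\label{Ten}

The aim of this section is to prove the following proposition, from which we deduce Theorem~\ref{T1}.

\begin{prop}\label{rigid}
Suppose $\Delta_L/L$ does not tend to $0$ in probability. There is a norm $\mu$, invariant under the symmetries of the square, such that for every $\ep>0$ and all large $n$, the box $Q_n$ has a sharp $(\mu,\ep n)$-witness with probability at least $1-e^{-c_\ep n}$.
\end{prop}

\subsection{A potential}
Distances with negative edge weights need not satisfy the triangle inequality. We use the following substitute, which is close to the structure theorem of~\cite{Se}.

\begin{lem}\label{pot}
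Let $Q$ be a box, $S$ an even set of its vertices, and $T(a,b):=m_Q(S+a+b)-m_Q(S)$. Fix $z\in Q$ and put $\lambda:=T(z,\cdot)$. Let $h(a)$ be the minimum, over paths from $z$ to $a$, of the maximum of $\lambda$ on the path. Then
\[
T(a,b)\ge\lambda(a)+\lambda(b)-2h(a)-2.
\]
\end{lem}
\begin{proof}
Put $f:=T(\cdot,b)$, and measure weights relative to a minimizer for $m_Q(S)$. For neighbors $u,v$, take lightest sets $D_1,D_2$ with boundaries $z+u$ and $v+b$. Their sum contains a path, possibly of length zero, from $u$ to one of $v,z,b$. Adding this path to both sets preserves their total weight. If it ends at $z$ or $b$, the new boundaries are $\emptyset$ and $z+b+u+v$, or $z+b$ and $u+v$. By~\eqref{lip} we obtain
\[
\lambda(u)+f(v)\ge\min\{\lambda(v)+f(u),\ \lambda(b)-1\}.
\]
The same holds with $u$ and $v$ exchanged. Consequently, if $\lambda(u)+f(u)<\lambda(b)-2$, then $f-\lambda$ has the same value at $u$ and $v$.

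Suppose the lemma fails, so that $2h(a)+f(a)-\lambda(a)<\lambda(b)-2$. Follow a path from $a$ to $z$ on which $\lambda\le h(a)$. By induction, $f-\lambda$ is constant and $\lambda+f<\lambda(b)-2$ along it. But $\lambda(z)+f(z)=\lambda(b)$.
\end{proof}

For neighbors $u,v$ we have $\lambda(v)\le h(v)\le\max\{h(u),\lambda(v)\}$. Thus $h$ is $1$-Lipschitz in the graph distance, and $h(v)>h(u)$ implies $h(v)=\lambda(v)$.

\begin{lem}\label{onescale}
Under the hypothesis of Proposition~\ref{rigid}, there is $c_0>0$ such that, for all $\ep,\delta>0$, condition~\eqref{hyp} holds with $\nu=c_0|\cdot|$ for arbitrarily large $\ell$.
\end{lem}
\begin{proof}
\emph{Step 1.} We find a large potential. For infinitely many $L$, with probability at least $c$, the minima of $w$ over two homology classes differ by at least $cL$. Let $X_0$ be a minimizer in the lower class. Represent the difference of the classes by a fixed closed polygon $x_0,\dots,x_k=x_0$, with $k\le20$ and steps of length at most $L/10+1$. Put $n:=\lfloor L/5\rfloor$. Let $X_{i+1}$ be a lightest set which has boundary $x_0+x_{i+1}$ and equals $X_i$ outside $Q_n(x_i)$. Then $X_k$ lies in the higher class, so some step raises the weight by $cL/20$.

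It follows that, for infinitely many $n$, the following holds with probability at least $c$. There are $z,x\in Q_n$ and a set $S$, with at most two points off the perimeter, such that $T(z,x)\ge cn$ in the notation of Lemma~\ref{pot}. On this event $h(z)=0$ and $h(x)\ge cn$.

\emph{Step 2.} We find rigidity in one direction. Condition on this event. Along a subsequence, $h(n\,\cdot)/n$ and the rescaled interior points of $S$ converge jointly in law. The limit $h_\infty$ is Lipschitz and nonconstant. Let $U$ be an independent uniform point of $[-1,1]^2$. By Rademacher's theorem, the support of the law of $Dh_\infty(U)$ contains some $\xi\ne0$. Given $\ep>0$, there are then $r_0,c_1>0$ such that, with probability at least $c_1$,
\[
|h_\infty(U+y)-h_\infty(U)-\xi\cdot y|\le\ep|y|\quad\text{for all }|y|\le r_0,
\]
and $U$ is at distance more than $r_0$ from the perimeter and from the limit points of $S$.

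Fix $k$. For $1\le j\le k$, let $B_j$ be the box of radius $r_j:=4^{-j-1}r_0n$ centered at $nU+4r_je_1$, with integer parts understood. For large $n$, with unconditional probability at least $cc_1/2$, the function $h$ is within $C\ep r_j$ of an affine function of slope $\xi$ on the double of each $B_j$, and these boxes avoid $S$. Every vertex of $B_j$ is then within $C_\xi\ep r_j$ of an edge across which $h$ changes. Hence $h-\lambda\le C_\xi\ep r_j$ on $B_j$. By Lemma~\ref{pot}, the optimal set with boundary $S$ restricts to a $(\nu_\xi,C_\xi\ep r_j)$-witness in $B_j$, where $\nu_\xi(v):=|\xi\cdot v|$.

The existence of such a witness depends only on the environment in $B_j$. The boxes are disjoint, so given $U$ these events are independent, with probabilities not depending on $U$. One of them therefore has probability at least $(cc_1/2)^{1/k}$, which tends to $1$ as $k\to\infty$.

\emph{Step 3.} By rotation, the same box has a witness for $\nu_{\xi^\perp}$ with the same probability. If both exist, they agree on the box of half the radius, by Lemma~\ref{agree}. There they form a witness for $\max\{\nu_\xi,\nu_{\xi^\perp}\}\ge c_0|\cdot|$. Since $\xi$ does not depend on $\ep$ or $k$, the lemma follows.
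\end{proof}

\subsection{The norm and the proof of Theorem~\ref{T1}}

\begin{proof}[{\bf Proof of Proposition~\ref{rigid}}]
Fix a small $\ep_0$. By Lemma~\ref{onescale} and Proposition~\ref{crit}, $Q_n(x)$ has a $(c_0|\cdot|,\ep_0n)$-witness for all $n\ge r_*(x)$, where $r_*(x)$ has an exponential tail. By Lemma~\ref{agree}, there is a cycle $X^*$ of $\Z^2$ which agrees with each such witness on $Q_{n/2}(x)$. Its construction commutes with all lattice symmetries.

Let $T^*(x,y)$ be the infimum of $w^{X^*}$ over paths from $x$ to $y$. It is Lipschitz in each variable. Suppose the greatest distance from $x$ reached by a path starting at $x$ is $r\ge r_*(x)$. Splitting the path at its farthest point shows that its weight is at least $c_0r/2$. Hence
\[
0\le d(x):=-\inf_yT^*(x,y)\le2r_*(x).
\]
Following one path until it first meets another gives $T^*(x,z)\le T^*(x,y)+T^*(y,z)+2d(y)$. So $T^*(x,y)+d(x)+d(y)$ is stationary, integrable, nonnegative and subadditive. Kingman's theorem and the Lipschitz bound yield a symmetric norm $\mu\ge\frac12c_0|\cdot|$ such that
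\[
\frac1n\max_{x,y\in Q_n}|T^*(x,y)-\mu(y-x)|\to0\quad\text{in probability.}
\]
When this maximum is small, nearly minimizing paths between points of $Q_{n/10}$ cannot reach the perimeter of $Q_n$. Thus $X^*$ restricts to a sharp $(\mu,\ep n)$-witness with probability tending to one, for every $\ep$. We conclude by the sharp case of Proposition~\ref{crit}.
\end{proof}

From now on we use the sharp case of Section~\ref{Pre} with $\nu=\mu$, a small $\ep$, and $\ell$ large in terms of $\ep$. We may take $\delta=e^{-c_\ep\ell}$. Let $b$ be the number of dirty cells in a given family of at most $\ell^{10}$ cells. Splitting the family into boundedly many independent subfamilies and using H\"older's inequality, we have, for a smaller $c_\ep\le1$,
\begin{equation}\label{mgf}
\E\exp(c_\ep\ell b)\le2.
\end{equation}

\begin{proof}[{\bf Proof of Theorem~\ref{T1}}]
If $\Delta_L/L\to0$ in probability, set $\tau:=0$. Otherwise set $\tau:=\mu(e_1)$ and take $\ell:=\lfloor\sqrt L\rfloor$. By~\eqref{mgf}, outside an event of exponentially small probability, the torus has at most $\ep L/\ell$ dirty cells. By Lemma~\ref{lower}, every cycle then has $w^\circ\ge-C\ep L$, and every nontrivial cycle has $w^\circ\ge(\tau-C\ep)L$. The empty cycle has weight $0$. Lemma~\ref{upper}, applied to a horizontal segment of length $L-20\ell$, yields a nontrivial cycle with $w^\circ\le(\tau+C\ep)L$. As $X^\circ$ is trivial, $|\Delta_L-\tau L|\le C\ep L$.

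For fixed $\mu$, $\ep$ and $\ell$, the probability in~\eqref{hyp} is continuous in $p$. So Proposition~\ref{crit} applies, with one small $\ep$, at all nearby $p$. The lower bound just proved then shows that $\tau>0$ there.
\end{proof}

\section{Cutting a rare wall into blocks}\label{Cut}

In the rest of the paper $\tau>0$ and $0\le a\le3$; larger $a$ are trivial, since $\Delta_L\le L$. Put $\kappa:=|\log\frac{1-p}p|$. Reversing the weights along a coordinate circle turns a positive gap into a negative one, so
\begin{equation}\label{apriori}
\Prob[\Delta_L<0]\ge e^{-\kappa L}\,\Prob[\Delta_L>0].
\end{equation}
We fix a small $\ep$ and an integer $M$, which will be chosen in terms of $\ep$ in Section~\ref{Build}.

\subsection{Blocks}
For a segment $A=[x,y]$ joining two vertices, put $n:=|y-x|$. Let $R=R(W)$ be the union of the closed faces meeting the Euclidean $W$-neighborhood of $A$. Its \emph{rim} consists of the faces outside $R$ which share an edge with it. For a spin configuration $\xi$ with contour $X$, define
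\[
g(W,\xi):=m_R(S+x+y)-m_R(S),\qquad S:=\partial(X\cap R),
\]
and let $g(W):=g(W,\sigma)$. By~\eqref{lip}, $|g|\le2n$. Moreover,
\begin{equation}\label{rim}
|g(W,\xi)-g(W,\xi')|\le8k\quad\text{if $\xi=\pm\xi'$ on all but $k$ faces of the rim,}
\end{equation}
where the sign is the same for all faces.

\begin{definition}
A \emph{block} at scale $\ell$ consists of an axis $A$ with $n\le\ell^3$, widths
\[
\ep n\ge W_0>W_1>\dots>W_M\ge10^5\ell,\qquad W_{k+1}\le W_k/4,
\]
a law $\QQ$ for the environment in $R(W_0)$, and a number $\rho$, such that
\begin{gather}
|\E_\QQ\, g(W_k)-\rho n|\le C\ep n\quad\text{for }1\le k\le M,\label{B1}\\
\Ent\big(\QQ_{R(W_0)\setminus R(W_M/8)}\big)\le c_\ep\ep n.\label{B2}
\end{gather}
Its \emph{gap} is $\rho$ and its \emph{cost} is $\Ent(\QQ)/n$. A \emph{mixture} is a finite family of blocks at one scale, with probability weights. Its gap and cost are the weighted averages.
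\end{definition}

The image of a block under a lattice symmetry is a block with the same gap and cost, once the constant in~\eqref{B1} is enlarged. For translations this is clear. For a rotation or reflection, let $\sigma'$ be the transported field. Lemma~\ref{agree} shows that $\sigma\sigma'$ is constant on a given box of radius $20\ell$, except with probability exponentially small in $\ell$. Its values at distance $10\ell$ are independent, so this constant is a deterministic sign, with the same kind of exception. After decreasing $c_\ep$, we may thus apply~\eqref{mgf} to the cells in which $\sigma\sigma'$ differs from this sign. The claim follows from~\eqref{ent}, \eqref{B2} and~\eqref{rim}.

For large $\ell$ there are two explicit blocks with horizontal axis. The \emph{plain} block has $\QQ=\Prob$ and cost $0$. Its gap is $\tau$, by Lemmas~\ref{lower} and~\ref{upper}. The \emph{reversed} block is obtained from it by reversing the weights on $A$. This exchanges the two minima in the definition of $g$, up to a common constant, and does not affect $\sigma$ on the rims. It therefore has gap $-\tau$ and cost at most $\kappa$.

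\subsection{Extracting a mixture}

\begin{prop}\label{extract}
Suppose $\Prob[\Delta_N\le aN]\ge e^{-\alpha N-o(N)}$ along a sequence of even $N$, where $\alpha\le\kappa$. Then, for all $N$ in a subsequence, there is a mixture at scale $\ell=\lfloor\sqrt N\rfloor$ with gap at most $a+C_1\ep$ and cost at most $\alpha+C_1\ep$. The constant $C_1$ depends only on $p$.
\end{prop}
\begin{proof}
\emph{Step 1.} We pass to a limiting wall. By~\eqref{mgf}, we may add the condition that at most $KN/\ell$ cells are dirty and keep the lower bound on the probability. Let $X_1$ be the optimal nontrivial cycle and $D:=X_1+X^\circ$. Then $D$ is reduced and $w^\circ(D)\le\Delta_N\le aN$. By Lemma~\ref{lower} it meets at most $CKN/\ell$ cells.

Let $u_N$ be a spin configuration on the plane whose contour is the periodic lift of $D$. It is periodic or antiperiodic in each coordinate direction, and antiperiodic in at least one. Rescale it by $1/N$. Setting it to zero on the cells met by $D$ changes it by $o(1)$ in $L^1$, and leaves a function of total variation at most $CK$ per period. Such functions form a compact subset of $L^1$.

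The pigeonhole principle and a diagonal argument now give a subsequence, events $\mathcal E_N$ and a deterministic $u\in BV_{\rm loc}(\mathbb R^2;\{\pm1\})$ with the following properties. We have $\Prob[\mathcal E_N]\ge e^{-\alpha N-o(N)}$. On $\mathcal E_N$ the conditions above hold, $u_N$ has the same periodicity type as $u$, and $\|u_N-u\|_{L^1([0,1]^2)}\to0$ uniformly.

Let $\QQ_N:=\Prob[\,\cdot\,|\,\mathcal E_N]$, whose entropy is at most $\alpha N+o(N)$. With $\theta_e$ as in~\eqref{chain}, we may assume that $N^{-1}\sum_e\theta_e\delta_{e/N}$ converges to a measure $\theta$ on the unit torus.

The jump set of $u$ descends to a rectifiable set $J$ on the unit torus. Let $v$ be its Euclidean unit tangent. Enlarge $K$ so that $\Hs(J)\le K$, and put $\eta:=\ep/K$. Almost every coordinate circle in an antiperiodic direction meets $J$, so
\begin{equation}\label{wind}
\int_J|v|\,d\Hs\ge1.
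\end{equation}

\emph{Step 2.} We cover the wall by disks. By De Giorgi's structure theorem and Besicovitch's differentiation theorem~\cite{AFP}, $\Hs$-almost every $z\in J$ has these properties as $r\to0$. The function $u(z+r\,\cdot)$ converges in $L^1_{\rm loc}$ to a function equal to $\pm1$ on the two sides of the tangent line; we denote its translate to $z$ by $u_z$. The blow-ups of $\Hs|_J$ and of $\theta$, normalized by $r$, converge to length measure on this line and to a finite multiple $\vartheta(z)$ of it. Finally, $z$ is a Lebesgue point of $|v|$.

Let $M':=\lceil5/\ep\rceil M$. Choose $\zeta=\zeta(z)\le\eta$ so small that $\zeta\vartheta(z)\le c_\ep\ep/10$. In the disk $B$ of radius $r$ about $z$, let $A$ be the tangent diameter with a length $3\zeta r$ removed at each end. For arbitrarily small $r$:
\begin{enumerate}
\item[(a)] the points whose distance from $A$ lies in $[8^{-M'-1}\zeta r,\zeta r]$ have $\theta$-measure at most $c_\ep\ep r/2$;
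\item[(b)] $\int_B|u-u_z|\le8^{-M'}\eta\zeta r^2$, $\int_{\partial B}|u-u_z|\le\eta r$ and $\Hs(J\cap\partial B)=0$;
\item[(c)] $\Hs(J\cap B)\ge r$ and $\int_{J\cap B}|v|\,d\Hs\le2r|v(z)|+\eta r$.
\end{enumerate}
By the Vitali--Besicovitch theorem, finitely many such disks $B_i$, with disjoint closures, cover $J$ up to length $\ep$. Then $\sum r_i\le K$.

Let $\tilde u$ equal $u_{z_i}$ on $B_i$ and $u$ elsewhere, extended with the periodicity type of $u$. Its jump set outside $\bigcup A_i$ has length at most $C\ep$. Sample $\tilde u$ on a randomly shifted lattice of mesh $1/N$. By slicing, for some shift we obtain a spin configuration $\tilde u_N$ whose contour $\tilde X$ has at most $C\ep N$ edges at distance more than $3$ from $\bigcup NA_i$.

\emph{Step 3.} We define the blocks. Let $N$ be large. Block $i$ has axis $NA_i$, with its endpoints rounded to vertices $x_i,y_i$, and $W_0:=N\zeta(z_i)r_i$. Its law is the marginal of $\QQ_N$. Put $n_i:=|y_i-x_i|$ and $\xi:=\sigma^\circ u_N\tilde u_N$. This configuration is periodic. Since $\sigma^\circ\ne\sigma$ on only $o(N^2)$ faces, (b) and Fubini's theorem provide, for $1\le k\le M'$, a width in $[8^{-k}W_0,2\cdot8^{-k}W_0]$ for which
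\begin{equation}\label{goodrim}
\E_{\QQ_N}\#\{\text{faces of the rim with }\xi\ne\sigma\}\le C\eta n_i.
\end{equation}
As $|g|\le2n_i$, there are $M$ of these widths for which the means of $g$ are within $\ep n_i$ of one another. Call them $W_1>\dots>W_M$, and set $\rho_in_i:=\E_{\QQ_N}g(W_1)$. Then~\eqref{B1} holds, and~\eqref{B2} follows from (a) and~\eqref{chain}. By~\eqref{chain}, the entropies of the blocks sum to at most $(\alpha+\ep)N$. By (c) and~\eqref{wind}, $\sum n_i\ge(1-C\ep)N$.

\emph{Step 4.} We bound the gaps. Let $R_i$ be the set $R(W_1)$ of block $i$. The contour of $\xi$ is the trivial cycle $X_1+\tilde X$. Let $S_i$ be the boundary of its part in $R_i$. Replacing these parts by lightest sets with the same boundaries gives another trivial cycle. Hence
\[
\Delta_N\ge\sum_i\big(w(X_1\cap R_i)-m_{R_i}(S_i)\big)-C\ep N.
\]
In $R_i$, the set $\tilde X$ is a staircase along the line of the axis. Its boundary differs from $x_i+y_i$ by the boundary of a set of at most $CW_1\le C\eta n_i$ edges. By~\eqref{lip},
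\[
w(X_1\cap R_i)\ge m_{R_i}(S_i+x_i+y_i)-C\eta n_i.
\]
Taking expectations and using~\eqref{rim} and~\eqref{goodrim}, we obtain $\sum\rho_in_i\le(a+C\ep)N$. The mixture with weights proportional to $n_i$ has the required properties.
\end{proof}

\section{Assembling a long wall}\label{Build}

It remains to prove a converse of Proposition~\ref{extract} which is valid on every large torus.

\begin{prop}\label{assemble}
For every small $\ep$ there are $M$ and $\ell_0$ with the following property. If a mixture at scale $\ell\ge\ell_0$ has gap at most $a+C_1\ep$ and cost $\alpha'\le\kappa+1$, then for all large even $L$,
\[
\Prob[\Delta_L<aL]\ge\exp\big(-(\alpha'+C\ep)L\big).
\]
\end{prop}

\subsection{The arrangement of the blocks}
Using the lattice symmetries, we may assume that every axis has slope in $[0,1]$. Replace each block with gap greater than $\tau$ by the plain block. If the gap of the mixture is negative, mix in the plain block until it is zero. The gap is now some $\bar\rho\in[0,a+C_1\ep]$. Among the mixtures of these blocks with gap $\bar\rho$, one of least cost uses at most two blocks. Denote them by $\mathsf F$ and $\mathsf G$, where $\rho_{\mathsf F}\le\rho_{\mathsf G}$. Then $0\le\rho_{\mathsf G}\le\tau$. If only one block is used, take $\mathsf F=\mathsf G$ with equal weights.

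We build a closed polygon $\Gamma$ on the unit torus, which is a graph over the horizontal circle. Its sides are called \emph{runs}, and each is parallel to the axis of a block. It starts with a run of the reversed block, of length $s$, to be chosen below. This is followed by $k$ repetitions of the pattern
\[
\mathsf F{\uparrow}\quad\mathsf G{\uparrow}\quad\mathsf G{\downarrow}\quad\mathsf F{\downarrow}\quad\mathsf G{\downarrow}\quad\mathsf G{\uparrow},
\]
where $\downarrow$ indicates the mirror image. Runs with the same letter have equal horizontal extent, and the two letters share the extent $1-s$ according to their weights in the mixture. On a run of slope $t$ and gap $\rho$, define
\[
\hat\rho:=\max\{\rho,-\mu(1,t)\}.
\]

\begin{lem}\label{geom}
Let $k$ be large. Let $u$ be a finite union of arcs of $\Gamma$ and $Y$ a chain such that $u+Y$ is a trivial cycle modulo $2$. Then
\[
\int_u\hat\rho\,dx_1+\mu(Y)\ge-\ep.
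\]
\end{lem}
\begin{proof}
Almost every vertical circle meets $u+Y$ an even number of times, and $\mu(v)\ge\tau|v_1|$. So the part of $u+Y$ in the vertical slab over the reversed run contributes a nonnegative amount. We restrict attention to the complementary cylinder. We may assume $\rho_{\mathsf F}<0$.

Let $-\beta$ be the integral of $\hat\rho$ over one $\mathsf F$-run, so that $\beta=O(1/k)$. Let $\Gamma^-$ be the union of the $2k$ such runs. The quantity to be estimated is $-2k\beta$ plus the length of $u+\Gamma^-+Y$, where we measure $u+\Gamma^-$ by $|\hat\rho|\,dx_1$ and $Y$ by $\mu$. This chain contains edge-disjoint curves which join each of the $4k$ endpoints of $\Gamma^-$ to another one, or to the boundary of the cylinder.

A curve which crosses the vertical slab over a pair of consecutive $\mathsf G$-runs has length at least $\beta$. This is because $\rho_{\mathsf G}\le\tau$ and $\bar\rho\ge0$. For large $k$, the same is true of a curve whose lift to the plane meets two different lifts of $\Gamma$.

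Consider a curve of neither kind which joins the two ends $x$ and $x+v$ of one $\mathsf F$-run. By symmetry, suppose the run goes up. Choose a vector $q$ with $q\cdot y\le\mu(y)$ for all $y$ and $q\cdot v=\mu(v)$. By the symmetry of $\mu$, we may take its coordinates to be nonnegative. The preceding pair of $\mathsf G$-runs lies below and to the left of $x$. The following pair lies above and to the right of $x+v$. Both therefore avoid the strip $\{y:0<q\cdot(y-x)<\mu(v)\}$. Since $\beta\le\mu(v)$, the curve pays at least $\beta/\mu(v)$ per unit change of $q\cdot y$ inside this strip. Its length is again at least $\beta$.

Thus every endpoint of $\Gamma^-$, except possibly those of its first and last runs, accounts for a length of at least $\beta/2$. The total is at least $(2k-2)\beta$, and $2\beta\le\ep$ for large $k$.
\end{proof}

\subsection{The proofs of Proposition~\ref{assemble} and Theorem~\ref{T2}}

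\begin{proof}[{\bf Proof of Proposition~\ref{assemble}}]
Along each run of $L\Gamma$, place lattice translates of its block, with their axes $A_j$ within distance $1$ of the run. Leave spaces of length $3\ep n$ between the axes, and omit a bounded number of blocks near the corners. We identify $A_j$ with a subinterval of $L\Gamma$; the rounding errors are absorbed below. Let $\QQ$ give these blocks independent environments with their prescribed laws, and let it equal $\Prob$ elsewhere. Then
\[
\Ent(\QQ)\le(\alpha'+\kappa s)L.
\]
We let $L\to\infty$ with all other parameters fixed. Each assertion below holds with $\QQ$-probability tending to one.

Let $X_0$ be the optimal trivial cycle. Write $X_0+X^\circ=D+D'$, where $D$ is the union of the components which are nontrivial or meet one of the sets $R_j(W_0)$. Both $D$ and $D'$ are trivial cycles. The optimality of $X_0$ implies that $D$ is reduced and $w^\circ(D)\le0$.

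\emph{Step 1.} We bound the number $m$ of cells met by $D$. Call a dirty cell \emph{central} if it is within $1100\ell$ of some $R_j(W_M/8)$. Otherwise call it \emph{near} if it is within $3\ell^3$ of $L\Gamma$, and \emph{far} if not. By~\eqref{ent}, \eqref{mgf}, \eqref{B2} and the law of large numbers, there are at most $CL/(c_\ep\ell)$ central cells and at most $C\ep L/\ell$ near cells.

The far cells have the same law as under $\Prob$. A component of $D$ which meets a far cell can be connected to $L\Gamma$ by adding at most $C$ times as many cells as it meets. So all such components lie in one connected family of at most $C(m+L/\ell)$ cells. By~\eqref{animal}, $D$ meets at most $C\ep'(m+L/\ell)$ far cells, where $\ep'$ is as small as we like if $\ell_0$ is large.

Since $w^\circ(D)\le0$, Lemma~\ref{lower} bounds $m$ by $C$ times the number of dirty cells met. Hence $m\le KL/\ell$ with $K:=C/c_\ep$. We now choose $\ep':=\ep/K$ and $M:=\lceil K/\ep\rceil$.

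\emph{Step 2.} We cut $D$ around the blocks. By the pigeonhole principle, we can choose for each run one of its widths $W\in\{W_1,\dots,W_M\}$ and a number $H\in[W/4,W/2]$ with the following property. If $t_j$ is the number of cells met by $D$ within $5\ell$ of the perimeter of $R_j(H)$, then
\[
\sum_jWt_j\le C\ell m/M\le C\ep L.
\]
Let $D_j$ be the part of $D$ in the cells meeting $R_j(H)$. Its boundary lies on the perimeters of these $t_j$ cells. Merge the boundary points along each perimeter, and join those that remain to the axis. In this way $CWt_j$ edges move $\partial D_j$ to at most $t_j$ points of $A_j$. These points bound a union of intervals $u_j\subseteq A_j$.

The rest of $D$ meets no central cell. Apply Lemma~\ref{lower} to it, and add the connecting edges to the resulting chain. We get a chain $Y$ such that $\sum u_j+Y$ is a trivial cycle and
\begin{equation}\label{outside}
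w^\circ(D)\ge\sum_jw^\circ(D_j)+(1-C\ep)\mu(Y)-C\ep L.
\end{equation}

\emph{Step 3.} We estimate the contribution of a block. Let $e^0_j$ be the least $w^\circ$-weight of a cycle in $R_j(W)$. Let $e^1_j$ be the least $w^\circ$-weight of an edge set in $R_j(W)$ whose boundary consists of the ends of $A_j$. Let $g_j$ be the variable $g(W)$ for this block, and $b_j$ the number of near cells within $5\ell$ of $R_j(W)$. By~\eqref{rim},
\[
|e^1_j-e^0_j-g_j|\le C\ell b_j.
\]

Translate the intervals of $u_j$ to distance $3W/4$ from the axis, shorten each by $10\ell$ at both ends, and apply Lemma~\ref{upper} to those that remain. The resulting sets are disjoint from one another and from $D_j$. With $CW(t_j+1)$ further edges, they complete $D_j$ to a cycle in $R_j(W)$. Using $A_j\setminus u_j$ instead, we obtain a competitor for $e^1_j$. Therefore
\begin{equation}\label{inside}
w^\circ(D_j)\ge e^0_j+\phi_j(u_j)-C\big(Wt_j+\ep n+\ell b_j\big),
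\end{equation}
where
\[
\phi_j(u):=\max\big\{-\mu(u\cap A_j),\ g_j-\mu(A_j\setminus u)\big\}.
\]
The errors in~\eqref{inside} sum to at most $C\ep L$. Observe that $|\phi_j|\le Cn$ and
\begin{equation}\label{phi}
\phi_j(\emptyset)\ge0,\qquad\phi_j(A_j)=\max\{g_j,-\mu(A_j)\},\qquad|\phi_j(u)-\phi_j(u')|\le\mu\big((u+u')\cap A_j\big).
\end{equation}

\emph{Step 4.} We show that, with $u:=\bigcup u_j$,
\begin{equation}\label{nogain}
\sum_j\phi_j(u)+\mu(Y)\ge-C\ep L.
\end{equation}
We may assume $\mu(Y)\le CL$. Decompose $Y$ into closed curves and curves joining points of $\partial u$, and straighten each in its homotopy class. If one of the resulting segments lies along a single run, delete it from $Y$ and add it to $u$ modulo $2$. By~\eqref{phi}, these operations do not increase the left side of~\eqref{nogain}.

A remaining segment with an endpoint at distance at least $\ep L/k$ from the corners of $L\Gamma$ has length at least $c'L$, where $c'>0$ does not depend on $L$. So, away from the corners, $u$ consists of a number of intervals which is bounded as $L\to\infty$. The blocks near the corners contribute at least $-C\ep L$.

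For each of the finitely many choices of widths, the $g_j$ along a run are bounded, independent and identically distributed. The law of large numbers, uniformly over intervals, together with~\eqref{B1} and~\eqref{phi}, gives
\[
\sum_j\phi_j(u)\ge\int_u\hat\rho\,dx_1-C\ep L.
\]
Now~\eqref{nogain} follows from Lemma~\ref{geom}.

\emph{Step 5.} We conclude. By~\eqref{outside}, \eqref{inside} and~\eqref{nogain}, $w^\circ(D)\ge\sum e^0_j-C\ep L$. Add to $X^\circ+D'$ the minimizers for the $e^1_j$, which are disjoint from $D'$, and $C\ep L$ edges bridging the spaces between the axes. This produces a nontrivial cycle. Hence
\[
\Delta_L\le\sum_je^1_j-w^\circ(D)+C\ep L\le\sum_jg_j+C\ep L\le\big((1-s)\bar\rho-s\tau+C\ep\big)L.
\]
The constant does not depend on $s$. Taking $s$ to be a large multiple of $\ep$, we find that $\QQ[\Delta_L<aL]\to1$. Finally, \eqref{ent} implies $\QQ[\mathcal A]\log(1/\Prob[\mathcal A])\le\Ent(\QQ)+\log2$ for every event $\mathcal A$, which yields the proposition.
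\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{T2}}]
Let $I(a):=\liminf_L-L^{-1}\log\Prob[\Delta_L\le aL]$. By~\eqref{apriori} and Theorem~\ref{T1}, $I(a)\le\kappa$. Propositions~\ref{extract} and~\ref{assemble} give
\[
\limsup_{L\to\infty}-\frac1L\log\Prob[\Delta_L<aL]\le I(a)+C\ep.
\]
Letting $\ep\to0$, we see that both limits exist and equal $I(a)$.

Since the limits exist, Proposition~\ref{extract} can be applied to two levels $a_1,a_2$ along a common subsequence. This gives two mixtures at the same scale. Applying Proposition~\ref{assemble} to their convex combinations shows that $I$ is convex. By Theorem~\ref{T1}, $I>0$ on $[0,\tau)$ and $I=0$ on $(\tau,\infty)$. A finite convex function is continuous at interior points, so $I(\tau)=0$. The assertion about $P_L$ follows from~\eqref{sandwich}.
\end{proof}

\end{document}
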